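\documentclass[12pt]{article}
\usepackage{fullpage}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{definition}
\newtheorem{defe}{Definition}[section]
\newtheorem{rem}{Remark}[section]
\numberwithin{equation}{section}
\newcommand{\C}{\mathbb C}
\newcommand{\ot}{\otimes}
\newcommand{\End}{\operatorname{End}}
\newcommand{\sab}{\operatorname{sign}(\alpha,\beta)}
\newcommand{\RG}{R_{\mathrm{GGS}}}
\newcommand{\bR}{\mathbf R}
\newcommand{\bJ}{\mathbf J}
\newcommand{\bD}{\mathbf D}
\newcommand{\psum}{\sideset{}{'}\sum}

\begin{document}
\begin{center}
{\Large\bf The GGS and Twist Conjectures by Linear Algebra}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
In 1993, Gerstenhaber, Giaquinto and Schack proposed an explicit
quantization $\RG$ of each Belavin-Drinfeld $r$-matrix for
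$\mathfrak{gl}(n)$. In 1999, Schedler conjectured that $\RG$ equals an
explicit twist $R_J$ of the standard $R$-matrix and that $R_J$ solves the
quantum Yang-Baxter equation (QYBE). He proved this for disjoint, orthogonal
generalized disjoint and Cremmer-Gervais triples. The general case was later
obtained from the universal twist of Etingof, Schedler and Schiffmann,
followed by a long combinatorial expansion. We give a short, self-contained
proof for all triples, using only block triangular matrices. Once the Dynkin
diagram is doubled, the entries of $R_J$ obey a linear recursion along the
triple, and the solution of this recursion is the GGS formula. The difference
of the two sides of the QYBE obeys the homogeneous recursion, which forces it
to vanish.
\end{abstract}

\section{Main Results}

We first fix notation for Belavin-Drinfeld triples and recall the two
conjectures. We then state the theorem and compare its proof with earlier
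ones. Throughout, $V=\C^n$, $q=e^\hbar$ and $z=q-q^{-1}$. Matrices have
coefficients in $\C[[\hbar]]$, and $X(q^{-1})$ is the result of substituting
$-\hbar$ for $\hbar$ in $X$.

\subsection{Belavin-Drinfeld triples}

Let $e_1,\dots,e_n$ be the standard orthonormal basis of $\C^n$, and let
$\Gamma$ be the set of simple roots $\alpha_i=e_i-e_{i+1}$. For a root
$\alpha=e_i-e_j$, write $e_\alpha$ for the matrix unit $e_{ij}$ and put
$|\alpha|=|j-i|$. We identify $\C^n$ with the diagonal matrices by
$e_i\mapsto e_{ii}$, so that
$q^\mu e_{ij}q^\nu=q^{(\mu,e_i)+(\nu,e_j)}e_{ij}$.
Let $P=\sum e_{ij}\ot e_{ji}$ and $P^0=\sum e_{ii}\ot e_{ii}$.

\begin{defe}[\cite{BD}]
A \emph{Belavin-Drinfeld triple} consists of two subsets
$\Gamma_1,\Gamma_2\subset\Gamma$ and a bijection
$\tau:\Gamma_1\to\Gamma_2$ that preserves inner products and has no cycles.
\end{defe}

Extend $\tau$ linearly to the span of $\Gamma_1$. For positive roots,
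$\alpha\prec\beta$ means that $\beta=\tau^p\alpha$ for some $p\ge1$, which is
then unique. Fix $r^0\in\Lambda^2\C^n$ such that the skew-symmetric operator
$s(\mu)=(\mu\ot1)r^0$ satisfies
\begin{equation}\label{s}
s(\alpha-\tau\alpha)=\tfrac12(\alpha+\tau\alpha),\qquad\alpha\in\Gamma_1.
\end{equation}

The map $\tau$ may reverse some components of $\Gamma_1$. We turn reversals
into translations by doubling the diagram. Let $I=\{\pm1,\dots,\pm n\}$, with
its usual order, and put $\omega_{\pm i}=\pm e_i$. Each connected component
$\{\alpha_i,\dots,\alpha_{j-1}\}$ of $\Gamma_1$ gives two intervals $[i,j]$
and $[-j,-i]$ in $I$, called \emph{$\Gamma_1$-blocks}. Define
$\Gamma_2$-blocks in the same way. Suppose that $\tau$ takes this component
to $\{\alpha_k,\dots,\alpha_{l-1}\}$. If $\tau\alpha_i=\alpha_k$, let $T$
translate $[i,j]$ onto $[k,l]$. Otherwise let $T$ translate $[i,j]$ onto
$[-l,-k]$. In both cases put $T(-u)=-Tu$. Then $T$ maps the $\Gamma_1$-blocks
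bijectively to the $\Gamma_2$-blocks, and
\begin{equation}\label{T}
(\omega_{Tu},\omega_{Tv})=(\omega_u,\omega_v),\qquad
\omega_{Tu}-\omega_{Tv}=\tau(\omega_u-\omega_v).
\end{equation}
The first identity holds on the whole domain of $T$, and the second when $u$
and $v$ share a block. We apply $T$ to a pair $(u,v)$ only when $u$ and $v$
share a $\Gamma_1$-block. As $\tau$ has no cycles, $T$ and $T^{-1}$ can be
applied to a pair with $u\ne v$ only finitely many times.

The following notation goes with any pair $\alpha\prec\beta$:
\begin{equation}\label{pair}
\alpha=e_i-e_j,\qquad\beta=\tau^p\alpha=e_k-e_l,\qquad T^p(u,v)=(k,l).
\end{equation}
Here $(u,v)$ is exactly one of $(i,j)$ and $(-j,-i)$. Put $C=0$ in the first
case and $C=1$ in the second. For $|\alpha|>1$, we have $C=1$ precisely when
$\tau^p$ reverses $\alpha$. Set $\sab=(-1)^{C(|\alpha|-1)}$. The classical
$r$-matrix of these data is $r=r^0+r_s+a$, where
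\[
r_s=\tfrac12P^0+\sum_{\alpha>0}e_{-\alpha}\ot e_\alpha,\qquad
a=\sum_{\alpha\prec\beta}\sab\,(e_{-\alpha}\ot e_\beta-e_\beta\ot e_{-\alpha}).
\]

\subsection{The GGS conjecture}

A series of the form $xq^y$ or $xq^yz$, with $x,y\in\C$, is determined by its
class modulo $\hbar^3$. Following \cite{S1}, we define $\RG$ as the unique
element of $\End(V\ot V)$ whose coefficients all have this form and which
satisfies
\begin{equation}\label{mod}
\RG\equiv1+2\hbar r+2\hbar^2r^2\pmod{\hbar^3}.
\end{equation}
The \emph{GGS conjecture} \cite{GGS} asserts that $R=\RG$ satisfies the QYBE
and the Hecke relation:
\[
R_{12}R_{13}R_{23}=R_{23}R_{13}R_{12},\qquad (PR-q)(PR+q^{-1})=0.
\]

\subsection{The twist conjecture}

Write $[\,\cdot\,]$ for the truth value of a statement. Let $\sum'$ denote a
sum over $0\le m\le p$ in which the terms $m=0$ and $m=p$ have weight
$\frac12$. In the notation \eqref{pair}, put
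\begin{gather}
\rho=\psum[T^mu=j],\qquad\lambda=\psum[T^mv=i],\notag\\
K_{\alpha,\beta}=\rho-\lambda-C(|\alpha|-1),\qquad
L_{\alpha,\beta}=\rho+\lambda+C(|\alpha|-1).\label{K}
\end{gather}
Let $R_s=q^{P^0}+z\sum_{\alpha>0}e_{-\alpha}\ot e_\alpha$ be the standard
$R$-matrix, and define
\begin{gather*}
J^p=1+z\sum_{\beta=\tau^p\alpha}\sab\,q^{K_{\alpha,\beta}}\,
e_\beta\ot e_{-\alpha},\qquad J=J^1J^2J^3\cdots,\\
\bar R_J=J^{-1}R_sJ_{21},\qquad R_J=q^{r^0}\bar R_Jq^{r^0}.
\end{gather*}
The \emph{twist conjecture} \cite[Conjecture 1.2]{S1} asserts that $R_J$
satisfies the QYBE and equals $\RG$.

\begin{thm}\label{main}
The following hold for every Belavin-Drinfeld triple and every solution $r^0$
of \eqref{s}.

(i) $R_J=\RG$, and this matrix satisfies the Hecke relation. Explicitly,
\begin{equation}\label{explicit}
\bar R_J=R_s+z\sum_{\alpha\prec\beta}\sab\bigl(
q^{-L_{\alpha,\beta}}e_{-\alpha}\ot e_\beta
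-q^{L_{\alpha,\beta}}e_\beta\ot e_{-\alpha}\bigr).
\end{equation}

(ii) The $K_{\alpha,\beta}$ in \eqref{K} are the only exponents for which
$R_J\equiv\RG\pmod{\hbar^3}$.

(iii) $R_J$ satisfies the QYBE.
\end{thm}

\begin{proof}
Parts (i) and (ii) are proved in Section \ref{twist}, and part (iii) in
Section \ref{qybe}.
\end{proof}

Thus both conjectures hold for all triples. This contains the results of
\cite[Theorems 1.3--1.5]{S1}, which treat $n\le12$, the reduction modulo
$\hbar^3$, and the disjoint, orthogonal generalized disjoint and
Cremmer-Gervais triples.

\begin{rem}
In \cite[Theorem 1.2]{S1} the exponents are characterized by (ii) and are also
given by a closed formula. That formula is \eqref{K}, except that it counts an
intermediate root $\tau^m\alpha$ adjacent to $\alpha$ whatever the sign of
$T^mu$. The two formulas agree for disjoint and orthogonal generalized
disjoint triples, where no such root exists. They also agree for
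Cremmer-Gervais triples, where $T$ preserves signs. In general the sign
matters. For $n=6$ and
$\alpha_1\mapsto\alpha_5\mapsto\alpha_2\mapsto\alpha_4$, property (ii) requires
$K_{\alpha_1,\alpha_4}=0$, whereas ignoring the sign gives $1$. The conjecture
must therefore be read with the exponents characterized by (ii). An
orientation condition of this kind already appears in \cite{S2}.
\end{rem}

\subsection{Earlier work and the method of proof}

The only previous proof for all triples that we know of has two steps.
Etingof, Schedler and Schiffmann \cite{ESS} constructed a twist of
$U_q(\mathfrak g)$ for every semisimple $\mathfrak g$ (see also \cite{IO}),
which gives the QYBE for $R_J$. Schedler \cite{S2} then proved $R_J=\RG$ in a
26-page paper, by expanding $J^{-1}R_sJ_{21}$ and cancelling terms through
bijections between configurations of roots. The disjoint case goes back to
Hodges \cite{H3} and to the appendix of \cite{S1} by Etingof and Schedler.
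Arguments within matrix algebras are known for certain orientation-preserving
triples \cite{H2,Mu,Po}.

We use none of these results, but we borrow several ideas. The matched pairs
of Section \ref{pairs} are a quantum form of the Cayley transform of
\cite{BD}. For the Cremmer-Gervais matrix, Hodges \cite{H1} observed the
matching relation and the identity $R^{-1}=R(q^{-1})$. Equation \eqref{abrr}
is a matrix form of the modified ABRR equation of \cite{ESS}, where a
uniqueness argument is used to prove the cocycle identity. Lemma \ref{cross}
is the familiar crossing symmetry of $R$-matrices.

The point of the present proof is to impose the recursion on the $R$-matrix
itself. On the doubled diagram it is linear, even when $\tau$ reverses
orientation. Hence $J^{-1}R_sJ_{21}$ never has to be expanded, and the same
recursion proves the QYBE without a quantum group or a cocycle identity. We
do not recover the universal twist of \cite{ESS}.

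\section{Matched pairs}\label{pairs}

In this section we solve the recursion and write down the doubled form of
$R_s$.

Let $V$ have the basis $f_1,\dots,f_n$ and $V^*$ the basis
$f_{-n},\dots,f_{-1}$, where $f_u$ has weight $\omega_u$. A \emph{doubled
matrix} is an operator $X$ on $(V\oplus V^*)\ot V$, or on
$(V\oplus V^*)\ot V\ot V$, that preserves both summands. We denote its two
restrictions by $X|_V$ and $X|_{V^*}$. We regard $X$ as a matrix in its first
factor, with entries $X[u,v]$ in $\End V$ or $\End(V\ot V)$. The words
diagonal, triangular and block refer to this matrix. The same bracket
notation is used for operators on $V\ot V$ and $V\ot V\ot V$.

\subsection{The recursion}

\begin{defe}
Let $g=(g_u)$ be a family of commuting invertible operators, indexed by the
domain of $T$. A pair $(X^+,X^-)$ of doubled matrices is \emph{$g$-matched} if

(a) $X^+[u,v]=0$ for $u<v$ unless $u,v$ share a $\Gamma_2$-block, and
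$X^-[u,v]=0$ for $u>v$ unless $u,v$ share a $\Gamma_1$-block;

(b) $X^+[Tu,Tv]=g_uX^-[u,v]\,g_v$ whenever $u,v$ share a $\Gamma_1$-block.
\end{defe}

Condition (a) says that $X^+$ is block lower triangular for the
$\Gamma_2$-blocks and $X^-$ is block upper triangular for the
$\Gamma_1$-blocks. Here an index outside all blocks counts as a block by
itself. On block triangular matrices, taking a diagonal block respects
products and inverses. Put $g_u^{(p)}=g_ug_{Tu}\cdots g_{T^{p-1}u}$.

\begin{lemma}\label{rec}
Let $(X^+,X^-)$ be $g$-matched, and let $Z=X^+-X^-$. For indices $k<l$ of the
same sign,
\begin{align}
X^+[k,l]&=-\sum_{p\ge1,\ T^p(u,v)=(k,l)}g_u^{(p)}\,Z[u,v]\,g_v^{(p)},
\label{up}\\
X^+[l,k]&=\sum_{p\ge0}(g_l^{(p)})^{-1}\,Z[T^pl,T^pk]\,(g_k^{(p)})^{-1},
\label{down}
\end{align}
where each sum runs over the $p$ for which the pair is defined. In particular,
$g$ and $Z$ determine the off-diagonal entries of $X^\pm$. If $X^+=X^-$, this
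matrix is diagonal.
\end{lemma}

\begin{proof}
If $(k,l)=T(u,v)$, then $X^+[k,l]=g_u(X^+[u,v]-Z[u,v])g_v$. If $(k,l)$ has no
preimage, then $X^+[k,l]=0$. Similarly,
$X^+[l,k]=Z[l,k]+g_l^{-1}X^+[Tl,Tk]\,g_k^{-1}$, where the last term is absent
if $T(k,l)$ is undefined. Both recursions terminate, and they give the two
formulas.
\end{proof}

\subsection{The standard pair}

Define doubled matrices $H$ and $\Omega$, with $H$ diagonal, by
\[
H[u,u]=\omega_u,\qquad\Omega[i,j]=e_{ji},\qquad
\Omega[-j,-i]=-(-q)^{j-i}e_{ji}\qquad(1\le i,j\le n).
\]
Let $\Omega_{\rm low}$ and $\Omega_{\rm up}$ be the strictly lower and
strictly upper triangular parts of $\Omega$, and set
\[
\bR_s^+=q^H+z\Omega_{\rm low},\qquad\bR_s^-=q^{-H}-z\Omega_{\rm up}.
\]
Then $\Omega|_V=P$, $\bR_s^+|_V=R_s$, and $\bR_s^+-\bR_s^-=z\Omega$. On
$V^*\ot V$, both $H$ and $\Omega$ preserve the span $W$ of the vectors
$w_i=f_{-i}\ot f_i$, and they kill all other basis vectors.

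\begin{lemma}\label{std}
$(\bR_s^\pm)^{-1}=\bR_s^\pm(q^{-1})$.
\end{lemma}

\begin{proof}
On $V\ot V$ this holds because $\Omega_{\rm low}$ and $\Omega_{\rm up}$ have
square zero and are killed by $H$ on both sides. It remains to consider $W$.
Let $N_\pm w_i=-w_{i\mp1}$, where $w_0=w_{n+1}=0$. On $W$,
\[
\bR_s^+=q^{-1}-z\sum_{m\ge1}q^{-m}N_+^m=\frac{1-qN_+}{q-N_+},\qquad
\bR_s^-=q+z\sum_{m\ge1}q^mN_-^m=\frac{q-N_-}{1-qN_-}.
\]
Replacing $q$ by $q^{-1}$ inverts both fractions.
\end{proof}

\subsection{Weights}

Call a weight \emph{raising} if it is a nonempty sum of vectors
$\tau\alpha-\alpha$ with $\alpha\in\Gamma_1$. Call an operator raising if all
its weights are raising. A product of a raising operator with a raising or
weight-zero operator is raising.

\begin{lemma}\label{wt}
A raising weight is neither zero nor a root. Hence a raising doubled matrix
$X$ on $(V\oplus V^*)\ot V$ has $X[u,u]=0$ for all $u$, and satisfies
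$X\Omega=\Omega X=0$ on $V^*\ot V$.
\end{lemma}

\begin{proof}
As $\tau$ has no cycles, some linear form takes the value $1$ on every
$\tau\alpha-\alpha$. So raising weights are nonzero. The form $e_i\mapsto i$
vanishes on raising weights but not on roots. For the last assertions, note
that every weight of $\End V$ or $V^*\ot V$ is zero or a root, and that $W$ is
the zero weight space of $V^*\ot V$.
\end{proof}

\section{Proof that $R_J=\RG$}\label{twist}

In this section we extend $\bar R_J$ to a matched pair and read off its
entries from Lemma \ref{rec}. The relevant family is
\[
t_u=q^{(\omega_u+\omega_{Tu})/2},\qquad\text{for which}\qquad
t_u^{(p)}=q^{\sum'\omega_{T^mu}}.
\]

\begin{lemma}\label{exp}
In the notation \eqref{pair}, put $\xi=\rho-C/2$ and $\eta=\lambda-C/2$. Then
\[
t_u^{(p)}e_{ji}=q^\xi e_{ji},\qquad e_{ji}t_v^{(p)}=q^\eta e_{ji},\qquad
t_j^{(p)}e_{kl}=q^\xi e_{kl},\qquad e_{kl}t_i^{(p)}=q^\eta e_{kl}.
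\]
\end{lemma}

\begin{proof}
We have $(\omega_{T^mu},e_j)=[T^mu=j]-[T^mu=-j]$. If $T^mu=-j$, then
$T^m(u,v)=(-j,-i)$, so $\tau^m\alpha=\alpha$. Thus $T^mu=-j$ exactly when
$m=0$ and $C=1$. This gives $\sum'(\omega_{T^mu},e_j)=\xi$. In the same way,
$\sum'(\omega_{T^mv},e_i)=\eta$. These are the first two identities.

Since $k=T^pu$ and $l=T^pv$, \eqref{T} gives
$(\omega_{T^mj},e_k)=(e_j,\omega_{T^{p-m}u})$ and
$(\omega_{T^mi},e_l)=(e_i,\omega_{T^{p-m}v})$. The last two identities follow
on replacing $m$ by $p-m$.
\end{proof}

\subsection{The doubled twist}

Put $Y=q^{-H}(\bR_s^-)^{-1}$ and $Y'=q^{-H}\bR_s^+$. These matrices are upper
and lower unitriangular, respectively. For $u<v$ of the same sign and
$\alpha=\omega_u-\omega_v$, Lemma \ref{std} and the definitions give
\begin{equation}\label{Y}
Y[u,v]=y\,e_{-\alpha},\qquad Y'[v,u]=y\,e_\alpha,\qquad
y=\begin{cases}z,&u>0,\\ z(-q)^{1-|\alpha|},&u<0.\end{cases}
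\end{equation}
For upper unitriangular $X$ and lower unitriangular $X'$, define
\[
\theta(X)[Tu,Tv]=t_uX[u,v]\,t_v^{-1},\qquad
\theta'(X')[u,v]=t_uX'[Tu,Tv]\,t_v^{-1}
\]
whenever $u,v$ share a $\Gamma_1$-block. Let all other entries be those of the
identity matrix. Then $\theta$ and $\theta'$ are endomorphisms of the two
unitriangular groups, and their high powers are trivial. The finite products
\[
\bJ=\theta(Y)\,\theta^2(Y)\cdots,\qquad
\bJ'=\theta'(Y')\,\theta'^{\,2}(Y')\cdots
\]
therefore satisfy
\begin{equation}\label{abrr}
\bJ=\theta(Y\bJ),\qquad\bJ'=\theta'(Y'\bJ').
\end{equation}
By \eqref{T} and \eqref{Y}, all weights of $\theta^p(Y)-1$ and
$\theta'^{\,p}(Y')-1$ have the form $\tau^p\alpha-\alpha$ with $\alpha>0$.
Hence $\bJ-1$, $\bJ^{-1}-1$ and $\bJ'-1$ are raising.

\begin{lemma}\label{J}
$\bJ|_V=J$ and $\bJ'|_V=J_{21}$.
\end{lemma}

\begin{proof}
The nonzero off-diagonal entries of $\theta^p(Y)|_V$ and
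$\theta'^{\,p}(Y')|_V$ correspond to the pairs \eqref{pair}. The pair
$T^p(i,j)$ equals $(k,l)$ if $C=0$ and $(-l,-k)$ if $C=1$. It thus has the
same sign as $(u,v)$, and \eqref{Y} assigns to both pairs the number
$y=z\sab q^{-C(|\alpha|-1)}$. By Lemma \ref{exp},
\begin{align*}
\theta^p(Y)[k,l]&=y\,t_u^{(p)}e_{ji}(t_v^{(p)})^{-1}=yq^{\xi-\eta}e_{-\alpha},\\
\theta'^{\,p}(Y')[j,i]&=y\,t_j^{(p)}e_{kl}(t_i^{(p)})^{-1}=yq^{\xi-\eta}e_\beta.
\end{align*}
Since $yq^{\xi-\eta}=z\sab q^{K_{\alpha,\beta}}$, the two restrictions are
$J^p$ and $(J^p)_{21}$.
\end{proof}

Set $\bar\bR^\pm=\bJ^{-1}\bR_s^\pm\bJ'$. By Lemma \ref{J},
$\bar\bR^+|_V=\bar R_J$.

\begin{prop}\label{match}
The pair $(\bar\bR^+,\bar\bR^-)$ is $t$-matched. Moreover,
$\bar\bR^+-\bar\bR^-=z\Omega$ and $\bar\bR^\pm[u,u]=q^{\pm\omega_u}$.
\end{prop}

\begin{proof}
Write
\[
\bar\bR^+=\bJ^{-1}\cdot q^H\cdot Y'\bJ',\qquad
\bar\bR^-=(Y\bJ)^{-1}\cdot q^{-H}\cdot\bJ'.
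\]
The matrix $\bJ$ is block diagonal for $\Gamma_2$, and $Y'\bJ'$ is lower
triangular. The matrix $\bJ'$ is block diagonal for $\Gamma_1$, and $Y\bJ$ is
upper triangular. So condition (a) holds for each factor, and hence for the
products.

Let $B$ be a $\Gamma_1$-block, identified with $TB$ by means of $T$. Let $X_B$
denote the diagonal block of $X$ on $B$, and let
$t=\operatorname{diag}(t_u)_{u\in B}$. By \eqref{abrr} and the definition of
$t_u$,
\[
(\bJ_{TB})^{-1}=t\,((Y\bJ)_B)^{-1}\,t^{-1},\qquad
(q^H)_{TB}=t\,(q^{-H})_B\,t,\qquad
(Y'\bJ')_{TB}=t^{-1}\,\bJ'_B\,t.
\]
The product of these three identities is
$\bar\bR^+_{TB}=t\,\bar\bR^-_B\,t$, which is condition (b).

The difference of the pair is $z\bJ^{-1}\Omega\bJ'$. This equals $z\Omega$ on
$V\ot V$ because $J^{-1}PJ_{21}=P$, and on $V^*\ot V$ by Lemma \ref{wt}.
Finally, $\bar\bR^\pm-\bR_s^\pm$ is raising, so Lemma \ref{wt} also gives the
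diagonal entries.
\end{proof}

\subsection{Proof of Theorem \ref{main}, parts (i) and (ii)}

Apply Lemma \ref{rec} to Proposition \ref{match}. In the notation
\eqref{pair},
\[
\Omega[u,v]=\sab\,q^{C|\alpha|}e_{ji},\qquad
\Omega[T^pj,T^pi]=\sab\,q^{-C|\alpha|}e_{kl}.
\]
Also $C|\alpha|+\xi+\eta=L_{\alpha,\beta}$. By Lemma \ref{exp}, the pair
$\alpha\prec\beta$ therefore contributes
$-z\sab q^{L_{\alpha,\beta}}e_{-\alpha}$ to $\bar R_J[k,l]$ through
\eqref{up}. It contributes $z\sab q^{-L_{\alpha,\beta}}e_\beta$ to
$\bar R_J[j,i]$ through \eqref{down}. The diagonal entries and the terms $p=0$
of \eqref{down} make up $R_s$. This proves \eqref{explicit}.

Put $R^+=R=R_J$ and $R^-=R-zP$. Inspection of \eqref{explicit}, together with
$r^0_{21}=-r^0$, shows that
\begin{equation}\label{flip}
R^\pm(q^{-1})=R^\mp_{21}.
\end{equation}
The Hecke relation for $R$ is equivalent to $R^-_{21}R=1$. It holds for $R_s$
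by Lemma \ref{std}, since $R_s(q^{-1})=(R_s-zP)_{21}$. It then holds for $R$,
because $PR$ is the conjugate of $PR_s$ by $J_{21}q^{r^0}$. Combining it with
\eqref{flip}, we get
\begin{equation}\label{unit}
R(q^{-1})\,R(q)=1.
\end{equation}
By \eqref{explicit}, every coefficient of $R$ has the form $xq^y$ or $xq^yz$,
and $R\equiv1+2\hbar r\pmod{\hbar^2}$. By \eqref{unit}, the coefficient of
$\hbar^2$ in $R$ is $2r^2$. So $R$ satisfies \eqref{mod}, and $R=\RG$.

Replacing each $K_{\alpha,\beta}$ by $K_{\alpha,\beta}+\delta_{\alpha,\beta}$
changes $R_J$ modulo $\hbar^3$ by
\[
2\hbar^2\sum_{\alpha\prec\beta}\delta_{\alpha,\beta}\sab
(e_{-\alpha}\ot e_\beta-e_\beta\ot e_{-\alpha}).
\]
This vanishes only if all $\delta_{\alpha,\beta}$ do, which proves (ii). \qed

\begin{rem}
Equation \eqref{unit} also holds for $\bar R_J$, so the coefficient of
$\hbar^2$ in \eqref{explicit} is $2(r_s+a)^2$. It follows that the matrix
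$\epsilon=ar_s+r_sa+a^2$, which supplies the exponents in the usual statement
of the GGS formula, equals
$-\sum_{\alpha\prec\beta}\sab L_{\alpha,\beta}
(e_{-\alpha}\ot e_\beta+e_\beta\ot e_{-\alpha})$.
\end{rem}

\section{Proof that $R_J$ satisfies the QYBE}\label{qybe}

In this section we show that
\[
D=R_{12}R_{13}R_{23}-R_{23}R_{13}R_{12}
\]
extends to a matched pair with two equal members, and we deduce that $D=0$.

\subsection{Inserting $r^0$}

Define doubled matrices $\bR^\pm$ and a family $d$ by
\begin{gather*}
\bR^\pm[u,v]=q^{s(\omega_u)}\,\bar\bR^\pm[u,v]\,q^{s(\omega_v)},\\
d_u=q^{x_u},\qquad x_u=s(\omega_{Tu}-\omega_u)+\tfrac12(\omega_u+\omega_{Tu}).
\end{gather*}
By Proposition \ref{match}, the pair $(\bR^+,\bR^-)$ is $d$-matched, with
diagonal entries $q^{2s(\omega_u)\pm\omega_u}$. Since $s$ is skew-symmetric,
the factors $q^{s(\omega_u)}$ and $q^{s(\omega_v)}$ together leave
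$\Omega[u,v]$ unchanged. So the difference of the pair is still $z\Omega$, and
$\bR^\pm|_V=R^\pm$.

\begin{lemma}\label{d}
The operator $d_u$ depends only on the block containing $u$. Moreover,
$d_{-u}=d_u^{-1}$, and $d_u\ot d_u$ commutes with $R$.
\end{lemma}

\begin{proof}
If $u,v$ share a block and $\gamma=\omega_u-\omega_v$, then
$x_u-x_v=s(\tau\gamma-\gamma)+\frac12(\gamma+\tau\gamma)=0$ by \eqref{s}.
Clearly $x_{-u}=-x_u$. For $\alpha\in\Gamma_1$, skew-symmetry, \eqref{s} and
\eqref{T} give
\begin{align*}
(x_u,\alpha-\tau\alpha)
&=-\tfrac12(\omega_{Tu}-\omega_u,\alpha+\tau\alpha)
+\tfrac12(\omega_u+\omega_{Tu},\alpha-\tau\alpha)\\
&=(\omega_u,\alpha)-(\omega_{Tu},\tau\alpha)=0.
\end{align*}
Each weight of $R$ is zero or raising, so it is orthogonal to $x_u$.
\end{proof}

\begin{lemma}\label{cross}
For $1\le i,j\le n$, we have $\bR^\pm[-j,-i]=(-q)^{j-i}\,R^\mp_{21}[i,j]$.
\end{lemma}

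\begin{proof}
For $u,v$ of the same sign, put
$X^\pm[-v,-u]=(-q)^{v-u}\,\bR^\pm(q^{-1})[u,v]$. The pair $(X^+,X^-)$
satisfies (a), because $(u,v)\mapsto(-v,-u)$ preserves the relations $u<v$ and
``$u,v$ share a block''. It satisfies (b) for the family $d$, because $T$ is
odd and is a translation on each block, while $d$ is constant on blocks and
$d_u(q^{-1})=d_{-u}$. Its diagonal entries are those of $\bR^\pm$. Its
difference is $z\Omega$, since
\[
-(-q)^{v-u}\,\Omega(q^{-1})[u,v]=\Omega[-v,-u].
\]
Lemma \ref{rec} now gives $X^\pm=\bR^\pm$, and \eqref{flip} finishes the proof.
\end{proof}

\subsection{Proof of Theorem \ref{main}, part (iii)}

Consider the doubled matrices
\[
\bD^\pm=\bR^\pm_{12}\bR^\pm_{13}R_{23}-R_{23}\bR^\pm_{13}\bR^\pm_{12}.
\]
They inherit condition (a) from $\bR^\pm$. Let $B$ be a $\Gamma_1$-block and
$u\in B$, and put $g=d_u\ot d_u$. As $d$ is constant on $B$,
\[
(\bR^+_{12}\bR^+_{13})_{TB}=g\,(\bR^-_{12}\bR^-_{13})_B\,g,
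\]
and the same holds for the product in the opposite order. By Lemma \ref{d},
$g$ commutes with $R_{23}$. Hence $(\bD^+,\bD^-)$ is $(d\ot d)$-matched.

We next show that $\bD^+=\bD^-$. The Hecke relation implies that, for either
sign,
\begin{equation}\label{hecke}
D=R^\pm_{12}R^\pm_{13}R_{23}-R_{23}R^\pm_{13}R^\pm_{12}
=R_{12}R^\pm_{13}R^\pm_{23}-R^\pm_{23}R^\pm_{13}R_{12}.
\end{equation}
To see this, put $\sigma_1=(PR)_{12}$ and $\sigma_2=(PR)_{23}$. After
multiplication on the left by $P_{13}$, the three expressions with the minus
sign become
\begin{gather*}
\sigma_2\sigma_1\sigma_2-\sigma_1\sigma_2\sigma_1,\\
(\sigma_2-z)(\sigma_1-z)\sigma_2-\sigma_1(\sigma_2-z)(\sigma_1-z),\\
\sigma_2(\sigma_1-z)(\sigma_2-z)-(\sigma_1-z)(\sigma_2-z)\sigma_1.
\end{gather*}
These are equal because $\sigma_1^2-z\sigma_1=1=\sigma_2^2-z\sigma_2$.

The first equality in \eqref{hecke} says that $\bD^\pm|_V=D$. On $V^*$ we use
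Lemma \ref{cross}. Transposition in the first factor reverses the order of two
operators that share only that factor. Therefore
\begin{align*}
\bD^\pm[-j,-i]
&=(-q)^{j-i}\bigl(R^\mp_{31}R^\mp_{21}R_{23}
-R_{23}R^\mp_{21}R^\mp_{31}\bigr)[i,j]\\
&=-(-q)^{j-i}\,D_{231}[i,j].
\end{align*}
Here $D_{231}$ is $D$ with its factors $1,2,3$ placed in positions $2,3,1$,
and the last step is the second equality in \eqref{hecke}. Neither restriction
of $\bD^\pm$ depends on the sign, so $\bD^+=\bD^-$.

By Lemma \ref{rec}, $\bD^+$ is diagonal. Its restriction to $V$ shows that $D$
is diagonal in the first factor. Its restriction to $V^*$ shows that $D$ is
diagonal in the third factor. Thus $D$ is a combination of tensors
$e_{ii}\ot e_{kl}\ot e_{jj}$, and by Lemma \ref{wt} none of these is raising.

Now $R$ is the sum of a raising operator and the weight-zero operator
$Q=q^{r^0}R_sq^{r^0}$. So $D$ differs from
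$Q_{12}Q_{13}Q_{23}-Q_{23}Q_{13}Q_{12}$ by a raising operator, which must be
zero. Finally, $Q$ is lower triangular, and each $h_i=Q[i,i]$ is a diagonal
matrix. As $Q$ has weight zero,
\[
D[i,i]=(h_i\ot h_i)\,Q-Q\,(h_i\ot h_i)=0.
\]
Since $D$ is diagonal in the first factor, $D=0$. \qed

\end{document}
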